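\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Pointwise estimates without iteration]
{Pointwise estimates for nonlinear integral inequalities without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grigor'yan and Verbitsky on pointwise
lower bounds for solutions of
\begin{equation*}
u(x)\ge \int_\Omega G(x,y)\,g(u(y))\,d\sigma(y)+1,
\end{equation*}
where $g$ is non-decreasing and the kernel $G$ satisfies the weak maximum
principle with an arbitrary constant $\bb\ge 1$. The maximum principle is
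applied to the sublevel sets of $u$, and the resulting bound is integrated by
the layer cake formula. The same lemma gives their estimates for decreasing
nonlinearities, for general right-hand sides, and for the homogeneous sublinear
problem, all with the original constants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

This note is concerned with non-negative solutions $u$ of the inequality
\begin{equation}\label{super}
u\ge G(g(u)\,d\sigma)+h\quad\text{in }\Omega,
\end{equation}
where $g$ is non-decreasing, and of its counterpart
\begin{equation}\label{sub}
u+G(g(u)\,d\sigma)\le h\quad\text{in }\Omega,
\end{equation}
where $g$ is non-increasing. The data are a Radon measure $\sigma$ on a locally
compact Hausdorff space $\Omega$, a measurable function $h\ge0$, and a lower
semicontinuous kernel $G\colon\Omega\times\Omega\to[0,+\infty]$, whose
potentials are denoted by $G\nu(x)=\int_\Omega G(x,y)\,d\nu(y)$. The model case
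is the equation $(-\Delta)^{\alpha/2}u=g(u)\sigma+\mu$, for which $G$ is
Green's function and $h=G\mu$.

The kernel $G$ satisfies the \emph{weak maximum principle} with constant
$\bb\ge1$ if, \emph{for every compactly supported Radon measure $\nu$,}
\begin{equation}\label{wmp}
G\nu\le1\ \text{in }\supp\nu\quad\Longrightarrow\quad
G\nu\le\bb\ \text{in }\Omega .
\end{equation}
Radially non-increasing convolution kernels on $\R^n$ have this property
\cite[Theorem 2.6.2]{AH}.

Our purpose is to give a direct proof of the following main theorem of
Grigor'yan and Verbitsky \cite{GV2}. (Results of \cite{GV2} are numbered as in
its arXiv version.)

\begin{theorem}[{\cite[Theorem 1.1]{GV2}}]\label{main}
Suppose that \eqref{wmp} holds. Let $g\colon[1,+\infty)\to(0,+\infty)$ be
non-decreasing, put $g(+\infty)=\lim_{t\to+\infty}g(t)$, and define
\begin{equation}\label{F}
F(t)=\int_1^t\frac{ds}{g(s)},\qquad 1\le t\le+\infty .
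\end{equation}
Let $u$ be a positive measurable function such that
\begin{equation}\label{uG}
u\ge G(g(u)\,d\sigma)+1
\end{equation}
$\sigma$-almost everywhere. If \eqref{uG} holds at a point $x$ and
$u(x)<+\infty$, then
\begin{equation*}
G\sigma(x)<\bb F(+\infty)\qquad\text{and}\qquad
u(x)\ge1+\bb\Big[F^{-1}\big(\bb^{-1}G\sigma(x)\big)-1\Big].
\end{equation*}
\end{theorem}

The version for measure-valued kernels, \cite[Theorem 3.2]{GV2}, is
Theorem~\ref{thm-incr} below, and its analogue for non-increasing $g$,
\cite[Theorem 3.3]{GV2}, is Theorem~\ref{thm-decr}.

The proof in \cite{GV2} is iterative. With $\phi(t)=g(1+t)$, the function $u-1$
is bounded below by the iterates $f_{k+1}=G(\phi(f_k)\,d\sigma)$. A
rearrangement inequality and the maximum principle give an estimate of the first
iterate \cite[Lemmas 2.1 and 2.5]{GV2}. An induction, in which the kernel is
truncated at each step, compares $f_k$ with the Picard iterates of an ordinary
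differential equation \cite[Lemma 2.7]{GV2}. One then passes to the limit and
solves that equation. We know of no other proof in this generality.

We work with the solution itself. Fix $x$, and consider the measure
\[
d\omega(y)=G(x,y)\,g(u(y))\,d\sigma(y).
\]
Its total mass is at most $u(x)-1$, and the maximum principle gives
$\omega\{u\le t\}\le\bb(t-1)$. Since $1/g$ is non-increasing, these two bounds
imply
\[
G\sigma(x)=\int_\Omega\frac{d\omega}{g(u)}
\le\bb\int_1^{1+(u(x)-1)/\bb}\frac{ds}{g(s)},
\]
which is the theorem. The details are in Lemma~\ref{key}; they use only
elementary measure theory.

Both ingredients have precedents. The maximum principle is applied to sublevel
sets in \cite[Lemmas 2.5 and 2.7]{GV2}, namely to those of $G\sigma$ and of the
iterates; see also Remark~\ref{rmk-GV}. Division by the nonlinearity is the
device behind Bihari's inequality \cite{B}. For the Laplacian it takes the form
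$-\Delta F(u)\ge F'(u)(-\Delta u)$ with $F$ concave, and substitutions of this
kind are used in \cite{BK}, \cite{BC}, \cite{GV1}; see \cite{CS} for nonlocal
versions of this inequality. That argument needs an operator inverse to $G$
which obeys a pointwise maximum principle, and \eqref{wmp} provides no such
operator. Lemma~\ref{key} is a substitute which involves only $G$ and is valid
for all $\bb\ge1$.

The same lemma yields the other two theorems stated in the introduction of
\cite{GV2}. Given $h$, the kernel $G$ satisfies the \emph{weak domination
principle} if, \emph{for every bounded measurable $f\ge0$ with compact support,}
\begin{equation}\label{dom}
G(f\,d\sigma)\le h\ \text{in }\supp f\quad\Longrightarrow\quad
G(f\,d\sigma)\le\bb h\ \text{in }\Omega .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{GV2}}]\label{main-h}
Suppose that \eqref{dom} holds for a measurable function
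$h\colon\Omega\to(0,+\infty]$, and let $g(t)=t^q$, $q\ne0$. Let $u\ge0$ be a
measurable function which satisfies \eqref{super} if $q>0$, or \eqref{sub} if
$q<0$, both $\sigma$-almost everywhere and at a point $x$ where
$0<u(x)<+\infty$ and $h(x)<+\infty$. Put $A=G(h^q\,d\sigma)(x)/h(x)$.

\emph{(i)} If $q>1$, then $A<\bb/(q-1)$. For all $q>0$, $q\neq1$,
\[
\frac{u(x)}{h(x)}\ge
1+\bb\Big[\Big(1+\frac{(1-q)A}{\bb}\Big)^{\frac1{1-q}}-1\Big].
\]

\emph{(ii)} If $q=1$, then
\[
\frac{u(x)}{h(x)}\ge1+\bb\big(e^{A/\bb}-1\big).
\]

\emph{(iii)} If $q<0$, then
$A<\frac{\bb}{1-q}\big[1-(1-\bb^{-1})^{1-q}\big]$ and
\[
\frac{u(x)}{h(x)}\le
1-\bb\Big[1-\Big(1-\frac{(1-q)A}{\bb}\Big)^{\frac1{1-q}}\Big].
\]
\end{theorem}

Necessary conditions of the type in (i) go back to \cite{KV} for quasi-metric
kernels and to \cite{BC} for the Laplacian. Exponential bounds as in (ii) were
proved for quasi-metric kernels in \cite{FNV}.

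\begin{theorem}[{\cite[Theorem 1.3]{GV2}}]\label{main-0}
Suppose that \eqref{wmp} holds and that $0<q<1$. Every measurable $u>0$ with
$u\ge G(u^q\,d\sigma)$ in $\Omega$ satisfies
\[
u\ge(1-q)^{\frac1{1-q}}\,\bb^{-\frac q{1-q}}\,(G\sigma)^{\frac1{1-q}}
\quad\text{in }\Omega .
\]
\end{theorem}

This estimate originates in \cite{BK}, and it is one of the ingredients of the
two-sided bounds in \cite{V}.

The continuity of $g$, the lower semicontinuity of $h$ and the local
integrability of $u^q$, which are assumed in \cite{GV2}, play no role below and
have been left out of the statements.

\section{The weak maximum principle and sublevel sets}\label{level}

By a \emph{kernel} on a measurable space $\Omega$ we now mean any family of
measures $G(x,dy)$ on $\Omega$, indexed by $x\in\Omega$. For measurable
$f\colon\Omega\to[0,+\infty]$ we write $Gf(x)=\int_\Omega f(y)\,G(x,dy)$. The
weak maximum principle is understood as in \cite[Sec.~2]{GV2}: \emph{for every
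bounded measurable $f\ge0$,}
\begin{equation}\label{wmp-f}
Gf\le1\ \text{in }\{f>0\}\quad\Longrightarrow\quad Gf\le\bb\ \text{in }\Omega .
\end{equation}
It then holds for all measurable $f\ge0$, by monotone convergence applied to
$\min(f,n)$. The corresponding form of the domination principle is that,
\emph{for every measurable $f\ge0$,}
\begin{equation}\label{dom-f}
Gf\le h\ \text{in }\{f>0\}\quad\Longrightarrow\quad
Gf\le\bb h\ \text{in }\Omega .
\end{equation}
Both principles pass to the restriction of $G$ to a measurable subset of
$\Omega$, as one sees by extending $f$ by zero.

\begin{example}[cf.\ {\cite[Example 2.2]{GV2}}]\label{ex}
In the setting of Sec.~\ref{intro}, let $G(x,dy)=G(x,y)\,d\sigma(y)$, so that
$Gf=G(f\,d\sigma)$ and $G1=G\sigma$. Then \eqref{dom} implies \eqref{dom-f}.
Indeed, let $Gf\le h$ in $\{f>0\}$. For each compact $K\subset\{f>0\}$ and each
$n$, \eqref{dom} gives $G(1_K\min(f,n))\le\bb h$. By inner regularity, the
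supremum of the left-hand side over $K$ and $n$ is $Gf$.\footnote{We take Radon
measures to be inner regular. If they are defined to be outer regular, and inner
regular on open sets, then the supremum still equals $Gf(x)$ whenever
$Gf(x)<+\infty$. Only such points $x$ are used below.} The same reasoning
applies to any kernel for which all $G(x,dy)$ are Radon measures.

Taking $d\nu=f\,d\sigma$ in \eqref{wmp} gives \eqref{dom} with $h=1$. Hence
\eqref{wmp} implies \eqref{wmp-f}.
\end{example}

All the estimates of this note come from the next lemma. We use the conventions
$1/0=+\infty$ and $1/(+\infty)=0$, and write $|E|$ for the Lebesgue measure of
$E\subset\R$.

\begin{lemma}\label{key}
Let the kernel $G$ satisfy \eqref{wmp-f}, and let
$\phi\colon[0,+\infty]\to[0,+\infty]$ be non-decreasing. Let
$v\colon\Omega\to[0,+\infty]$ be a measurable function such that $\phi(v)>0$ and
$v\ge G(\phi(v))$ in $\Omega$. If $v(x)<+\infty$, then
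\begin{equation}\label{key-est}
G1(x)\le\bb\int_0^{v(x)/\bb}\frac{ds}{\phi(s)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $T=v(x)/\bb$ and $\omega(dy)=\phi(v(y))\,G(x,dy)$, so that
$\omega(\Omega)\le v(x)=\bb T$. For $0<t<+\infty$, the function
$f=\phi(v)1_{\{v\le t\}}$ satisfies $Gf\le v\le t$ in $\{f>0\}$. By
\eqref{wmp-f} applied to $f/t$, we have $\omega\{v\le t\}=Gf(x)\le\bb t$. Hence
\begin{equation}\label{distr}
\omega\{v\le t\}\le\bb\min(t,T),\qquad 0\le t\le+\infty,
\end{equation}
where the case $t=0$ follows by letting $t\downarrow0$.

Let $\lambda>0$. Since $\phi$ is non-decreasing, the set $\{1/\phi>\lambda\}$
has the form $[0,t)$ or $[0,t]$ for some $t\in[0,+\infty]$. Therefore
\eqref{distr} gives
\[
\omega\big\{1/\phi(v)>\lambda\big\}\le\bb\min(t,T)
=\bb\,\big|\{s\in(0,T)\colon 1/\phi(s)>\lambda\}\big| .
\]
Integrating over $\lambda\in(0,+\infty)$ and using the layer cake formula on
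both sides, we obtain
\[
\int_\Omega\frac{d\omega}{\phi(v)}\le\bb\int_0^T\frac{ds}{\phi(s)} .
\]
The left-hand side equals $G1(x)$, because $\phi(v)$ is positive and, $\omega$
being finite, $\phi(v)<+\infty$ almost everywhere with respect to $G(x,dy)$.
\end{proof}

\begin{rmk}\label{rmk-GV}
The closest statement in \cite{GV2} is the inequality
\[
r\,\bb^{r-1}G\big[(G1)^{r-1}\big]\le(G1)^r,\qquad 0<r\le1,
\]
which is noted without proof in Remark~2.6 there and is not used afterwards.
Applied to the kernel $v(y)^qG(x,dy)$ with $r=1-q$, it gives the case
$\phi(t)=t^q$, $0<q<1$, of Lemma~\ref{key}.
\end{rmk}

\section{Increasing and decreasing nonlinearities}\label{monotone}

Throughout this section $G$ is a kernel on a measurable space $\Omega$ which
satisfies \eqref{wmp-f}.

\begin{theorem}\label{thm-incr}
Let $g$ and $F$ be as in Theorem~\ref{main}, and let
$u\colon\Omega\to[1,+\infty]$ be a measurable function with $u\ge G(g(u))+1$ in
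$\Omega$. If $u(x)<+\infty$, then $G1(x)<\bb F(+\infty)$ and
\begin{equation}\label{lower}
u(x)\ge1+\bb\Big[F^{-1}\big(\bb^{-1}G1(x)\big)-1\Big].
\end{equation}
\end{theorem}

\begin{proof}
The function $F$ is an increasing bijection of $[1,+\infty)$ onto
$[0,F(+\infty))$. Lemma~\ref{key} with $v=u-1$ and $\phi(t)=g(1+t)$ gives
\[
\bb^{-1}G1(x)\le F\Big(1+\frac{u(x)-1}{\bb}\Big)<F(+\infty),
\]
and \eqref{lower} follows on applying $F^{-1}$ to the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a $\sigma$-null set $N$, not containing $x$, outside which \eqref{uG}
holds. By Example~\ref{ex}, Theorem~\ref{thm-incr} applies to the restriction
of the kernel $G(\cdot,y)\,d\sigma(y)$ to $\Omega\setminus N$, and for this
kernel $G1(x)=G\sigma(x)$.
\end{proof}

\begin{rmk}
Equality can occur in \eqref{lower} for every $\bb\ge1$ and every continuous
$g$. Fix $0<\tau<F(+\infty)$, let $\Omega$ consist of $[0,\tau]$ and one extra
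point $x$, and set
\[
Gf(z)=\int_0^zf(s)\,ds\quad(0\le z\le\tau),\qquad
Gf(x)=\bb\int_0^\tau f(s)\,ds .
\]
If $Gf\le1$ in $\{f>0\}$, then $\int_0^\tau f\,ds\le1$, as one sees by letting
$z$ tend to the supremum of $\{f>0\}\cap[0,\tau]$ within this set. Thus
\eqref{wmp-f} holds. The function given by $u=F^{-1}$ on $[0,\tau]$ and
$u(x)=1+\bb[F^{-1}(\tau)-1]$ solves $u=G(g(u))+1$, and $G1(x)=\bb\tau$.
\end{rmk}

The next two results correspond to other choices of $v$ and $\phi$.

\begin{theorem}\label{thm-decr}
Let $g\colon(0,1]\to(0,+\infty)$ be non-increasing, put
$g(0)=\lim_{t\downarrow0}g(t)$, and define
\[
F(t)=\int_t^1\frac{ds}{g(s)},\qquad0\le t\le1 .
\]
Let $u\colon\Omega\to[0,1]$ be a measurable function with $u+G(g(u))\le1$ in
$\Omega$. If $u(x)>0$, then $G1(x)<\bb F(1-\bb^{-1})$ and
\begin{equation*}
u(x)\le1-\bb\Big[1-F^{-1}\big(\bb^{-1}G1(x)\big)\Big].
\end{equation*}
\end{theorem}

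\begin{proof}
Now $F$ is a decreasing bijection of $[0,1]$ onto $[0,F(0)]$. Lemma~\ref{key}
with $v=1-u$ and $\phi(t)=g(\max(1-t,0))$ gives
\[
\bb^{-1}G1(x)\le F\Big(1-\frac{1-u(x)}{\bb}\Big)<F(1-\bb^{-1}).
\]
It remains to apply $F^{-1}$ to the first inequality.
\end{proof}

\begin{cor}\label{cor-0}
Let $0<q<1$. Every measurable $u>0$ with $u\ge G(u^q)$ in $\Omega$ satisfies
\[
u\ge(1-q)^{\frac1{1-q}}\,\bb^{-\frac q{1-q}}\,(G1)^{\frac1{1-q}}
\quad\text{in }\Omega .
\]
\end{cor}

\begin{proof}
Wherever $u$ is finite, Lemma~\ref{key} with $v=u$ and $\phi(t)=t^q$ gives
$G1\le\bb^qu^{1-q}/(1-q)$.
\end{proof}

In view of Example~\ref{ex}, this proves Theorem~\ref{main-0}.

\section{The weak domination principle and power nonlinearities}\label{general}

General right-hand sides are reduced to $h=1$ by the change of kernel used in
\cite[Sec.~5]{GV2}.

\begin{theorem}\label{thm-h}
Let $G$ be a kernel on a measurable space $\Omega$ which satisfies
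\eqref{dom-f} for a measurable function $h\colon\Omega\to(0,+\infty]$. Let
$u\ge0$ be a measurable function such that, everywhere in $\Omega$,
\[
u\ge G(u^q)+h\quad\text{if }q>0,\qquad u+G(u^q)\le h\quad\text{if }q<0 .
\]
If $0<u(x)<+\infty$ and $h(x)<+\infty$, then statements \emph{(i)--(iii)} of
Theorem~\ref{main-h} hold with $A=G(h^q)(x)/h(x)$.
\end{theorem}

\begin{proof}
On $\Omega'=\{h<+\infty\}$ consider the function $w=u/h$ and the kernel
\[
G^h(z,dy)=\frac{h(y)^q}{h(z)}\,G(z,dy).
\]
Applying \eqref{dom-f} to $h^qf$, extended by zero outside $\Omega'$, we see
that $G^h$ satisfies \eqref{wmp-f}. Since $G^h(w^q)\le G(u^q)/h$, we have in
$\Omega'$
\[
w\ge G^h(w^q)+1\quad\text{if }q>0,\qquad w+G^h(w^q)\le1\quad\text{if }q<0 .
\]
Moreover, $G^h1(x)=A$, because $\Omega\setminus\Omega'$ contributes nothing to
$G(h^q)(x)$. Indeed, if $q<0$, then $h^q=0$ on this set. If $q>0$, then
$u^q=+\infty$ on it, while $G(u^q)(x)<+\infty$, so that it is null for
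$G(x,dy)$.

For $q>0$ we apply Theorem~\ref{thm-incr} to $G^h$, $w$ and $g(t)=t^q$. If
$q\ne1$, then $F^{-1}(\tau)=(1+(1-q)\tau)^{1/(1-q)}$, and $F(+\infty)=1/(q-1)$
when $q>1$; this gives (i). If $q=1$, then $F^{-1}(\tau)=e^\tau$, which gives
(ii). For $q<0$ we apply Theorem~\ref{thm-decr}, in which
\[
F(t)=\frac{1-t^{1-q}}{1-q},\qquad
F^{-1}(\tau)=\big(1-(1-q)\tau\big)^{\frac1{1-q}},
\]
and obtain (iii).
\end{proof}

By Example~\ref{ex}, Theorem~\ref{thm-h} contains \cite[Theorem 5.1]{GV2}. It
also gives Theorem~\ref{main-h}, once a $\sigma$-null set is removed as in the
proof of Theorem~\ref{main}.

\end{document}
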